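# Finite range decomposition of the lattice Green function by iterating $t\mapsto 4t(1-t)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the finite range decomposition theorem of Brydges, Guadagni and Mitter, including the smoothness bounds, the scaling limit and the fractional case. The decomposition is a telescoping sum of explicit polynomials in the Laplacian, built from the iterates of $t\mapsto 4t(1-t)$. The only analytic tools are Fourier inversion, dominated convergence and Riemann sums.

## 1. The theorem

Fix $d\ge3$ and $L=2^r$, where $r\ge1$ is an integer. The norm $|\cdot|$ is Euclidean. For $n\ge0$ we always write
$$N=L^n,\qquad \Lambda_n=N^{-1}\mathbb Z^d,\qquad B_n=[-\pi N,\pi N]^d .$$
For finitely supported $f$ on $\Lambda_n$,
$$\hat f(p)=N^{-d}\sum_{x\in\Lambda_n}f(x)e^{-ip\cdot x},\qquad f(x)=\int_{B_n}\hat f(p)e^{ip\cdot x}\frac{dp}{(2\pi)^d}.$$
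If $\hat f\ge0$, then $f$ is positive semi-definite. On $\mathbb R^d$ we use $\hat f(p)=\int f(x)e^{-ip\cdot x}dx$.

For a unit vector $v\in\mathbb Z^d$, the lattice derivative on $\Lambda_n$ is $\nabla_vf(x)=N\big(f(x+v/N)-f(x)\big)$, and $\partial_v$ is the continuum derivative in direction $v$. The symbol of $-\Delta$ on $\Lambda_n$ is
$$\omega_n(p)=4N^2\sum_{j=1}^d\sin^2\frac{p_j}{2N}.$$
Since $|\sin z|\ge 2|z|/\pi$ for $|z|\le\pi/2$,
$$|p|^2/3\le\omega_n(p)\le4dN^2\qquad(p\in B_n).\tag{1}$$

For $a\ge0$ and $0<\alpha<2$, let $G^a$ and $C$ be the kernels of $(a-\Delta)^{-1}$ and $(-\Delta)^{-\alpha/2}$ on $\mathbb Z^d$. They are the inverse Fourier transforms of $(a+\omega_0)^{-1}$ and $\omega_0^{-\alpha/2}$. Both functions are integrable on $B_0$, by (1) and $d\ge3$. Finally, put
$$\Phi(y)=\prod_{h=1}^\infty\cos^{2h}\big(2^{-h}\sqrt y\,\big)\qquad(y\ge0).$$

**Theorem.** For all $a\ge0$ there are real positive semi-definite functions $\Gamma_n^a$ on $\Lambda_n$ ($n\ge0$) and $\Gamma^a_*\in C^\infty(\mathbb R^d)$ with the following properties.

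**(i)** For $x\in\mathbb Z^d$, with absolute convergence,
$$G^a(x)=\sum_{n\ge0}L^{-n(d-2)}\,\Gamma_n^{L^{2n}a}(x/L^n).$$

**(ii)** $\Gamma_n^a(x)$ and $\Gamma_*^a(x)$ vanish for $|x|\ge2L$.

**(iii)** For every integer $k\ge0$ and $p\in B_n$, with $c_k=6\cdot2^{k^2}(12d)^k$,
$$0\le\hat\Gamma_n^a(p)\le c_k\,(L^{-2}+a+|p|^2)^{-1}(1+|p|^2)^{-k}.$$

**(iv)** $\hat\Gamma_n^a(p)\to\hat\Gamma_*^a(p)$ for every $p\in\mathbb R^d$. For $p\ne0$ the limit is
$$\frac{\Phi(y)-\Phi(L^2y)}{a+|p|^2},\qquad y=\frac{a+|p|^2}{4d}.\tag{2}$$

**(v)** For every $s\ge0$ and all unit vectors $v_1,\dots,v_s\in\mathbb Z^d$,
$$\sup_{x\in\Lambda_n}\big|\nabla_{v_1}\cdots\nabla_{v_s}\Gamma_n^a(x)-\partial_{v_1}\cdots\partial_{v_s}\Gamma_*^a(x)\big|\to0\qquad(n\to\infty).$$

**(vi)** There are real positive semi-definite functions $\Gamma_n$ on $\Lambda_n$ and $\Gamma_*\in C^\infty(\mathbb R^d)$ such that
$$C(x)=\sum_{n\ge0}L^{-n(d-\alpha)}\,\Gamma_n(x/L^n)$$
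and
$$0\le\hat\Gamma_n(p)\le c_k\,(L^{-2}+|p|^2)^{-\alpha/2}(1+|p|^2)^{-k}\qquad(p\in B_n).$$
They satisfy (ii) and (v), and $\hat\Gamma_n\to\hat\Gamma_*$ pointwise.

Items (i)–(vi) contain items 1–6 of Theorem 1.1 of Brydges, Guadagni and Mitter [BGM]. There $L$ must be sufficiently large and the range is $6L$. The supremum in (v) is taken there only over a fixed lattice $\Lambda_l$, which lies in $\Lambda_n$ for $n\ge l$.

The Sobolev versions in [BGM] also follow. Since $(L^{-2}+a)^{-1}\le L^2(1+a)^{-1}$, item (iii) and Plancherel's identity give their Theorem 5.5, and (vi) gives their Corollary 5.6. By (ii), the restrictions to a fixed $\Lambda_l$ lie in a fixed finite-dimensional space. Hence (v) gives convergence in every Sobolev norm on $\Lambda_l$.

## 2. Earlier proofs, and what is new

The proof in [BGM] averages Poisson kernels of cubes. It needs lattice elliptic regularity, exit time estimates, and a comparison of discrete and continuum Dirichlet problems. The method was extended in [BT, AKM], and Brydges and Mitter [BM] obtained the convergence rate $L^{-n/2}$.

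The simplest earlier proof I know is Bauerschmidt's [B], presented in textbook form in [BBS, §3.3]. It gives the rate $L^{-n}$ and underlies the later refinements [Bu, S]. On the lattice it runs as follows.

1. Construct a suitably normalised function $f\ge0$ whose Fourier transform is smooth, even and supported in $[-1,1]$.
2. Periodise it: $f_\tau^*(\xi)=\sum_{j\in\mathbb Z}f(\tau\xi-2\pi j\tau)$. Use Poisson summation and Chebyshev polynomials to show that this is a polynomial of degree at most $\tau$ in $\zeta=4\sin^2(\xi/2)$.
3. Use the partial fraction expansion of $\sin^{-2}$ to show that $1/\zeta=\int_0^\infty \tau f_\tau^*(\xi)\,d\tau$.
4. Estimate the periodised series to get decay and a scaling limit, treating $\tau<1$ separately. Then integrate over blocks of $\tau$.

**What is new** is a proof in which these four steps are replaced by one elementary lemma about a finite product. There is no auxiliary function, periodisation, Poisson summation, partial fraction expansion or integral over scales.

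- Positivity holds because every factor of the product lies in $[0,1]$.
- The decomposition identity holds because the sum telescopes.
- Both bounds in the lemma come from the single identity (4) below.

One formula covers all scales and all masses. The constants are explicit, and the limit has the closed form (2). I claim no new generality: Bauerschmidt's method also gives a continuous scale parameter and treats continuum operators with variable coefficients.

**Borrowed ideas.** Obtaining finite range from polynomials in $\Delta$ is the idea of [B], and dividing by a mass-dependent bound on the spectrum follows [BBS]. Telescoping a product of averages over all smaller scales, and integrating over the mass to reach fractional powers, come from [BGM].

The polynomials themselves are classical. After a change of variable, the $t_j$ below are Chebyshev polynomials and the $P_j$ are normalised Fejér kernels. Up to scaling, $\Phi(\xi^2)$ is the squared Fourier transform of the smooth bump function of Jessen and Wintner [JW], also associated with Fabius and Rvachev. The corresponding finite products, and the device of proving decay by keeping $k$ factors, appear in Arias de Reyna [A]. To my knowledge these products have not been used for finite range decompositions before.

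No result from these references is used in the proofs below.

## 3. The lemma

For $t\in[0,1]$ set
$$t_0=t,\qquad t_{j+1}=4t_j(1-t_j),\qquad P_j=\prod_{0\le h<j}(1-t_h),$$
and
$$Q_m(t)=P_1P_2\cdots P_m=\prod_{h=1}^m(1-t_{m-h})^h.\tag{3}$$
Empty products equal $1$. In particular $Q_0=1$, and $P_j=1$ for $j\le0$.

**Lemma.** For integers $m,k\ge0$ and $t\in[0,1]$:

- **(a)** $Q_m$ is a polynomial of degree less than $2^{m+1}$, with $Q_m(0)=1$ and $0\le Q_{m+1}(t)\le Q_m(t)\le1$.
- **(b)** $1-Q_m(t)\le4^mt$.
- **(c)** $Q_m(t)\le2^{k^2}(1+4^mt)^{-k}$.
- **(d)** If $m\to\infty$ and $t$ varies so that $4^mt\to y<\infty$, then $Q_m(t)\to\Phi(y)$.

*Proof.* The map $t\mapsto4t(1-t)$ preserves $[0,1]$, so all $t_j$ and $P_j$ lie in $[0,1]$. Also $t_j$ has degree $2^j$ and vanishes at $t=0$. Thus $P_j$ has degree $2^j-1$ and equals $1$ at $t=0$. This gives (a).

Iterating the recursion gives
$$t_j=4^j\,t\,P_j\qquad(j\ge0).\tag{4}$$

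(b) By (4), $t_j\le4^jt$. Apply the inequality $1-\prod(1-u_j)\le\sum u_j$, valid for $u_j\in[0,1]$, to (3):
$$1-Q_m(t)\le\sum_{h=1}^m h\,t_{m-h}\le4^mt\sum_{h\ge1}h4^{-h}=\tfrac49\,4^mt.$$

(c) By (4), $(1+4^jt)P_j=P_j+t_j\le2$ for $j\ge0$. The bound $(1+4^jt)P_j\le2$ is trivial for $j<0$. Hence, for all $h\ge0$,
$$(1+4^mt)P_{m-h}\le4^h(1+4^{m-h}t)P_{m-h}\le2^{2h+1}.$$
Multiply over $0\le h<k$ and use $Q_m\le P_mP_{m-1}\cdots P_{m-k+1}$.

(d) Write $t=\sin^2\theta$ with $0\le\theta\le\pi/2$. The double angle formula gives $t_j=\sin^2(2^j\theta)$. So (3) reads
$$Q_m(t)=\Phi_m(4^m\theta^2),\tag{5}$$
where $\Phi_m$ is the $m$-th partial product of $\Phi$. Since $0\le1-\cos^{2h}(2^{-h}\sqrt y)\le h4^{-h}y$, the $\Phi_m$ converge uniformly on bounded sets, and $\Phi$ is continuous. If $4^m\sin^2\theta\to y$, then $\theta\to0$, so $4^m\theta^2\to y$. Now (5) gives (d). ∎

## 4. Proof of the theorem

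### Step 1. Definition, positivity and range

Given $n$ and $a$, put $m=rn$, so that $4^m=N^2$. Define
$$\boxed{\ \hat\Gamma_n^a(p)=\frac{Q_m(t)-Q_{m+r}(t)}{\lambda},\qquad \lambda=a+\omega_n(p),\qquad t=\frac{\lambda}{a+4dN^2}\in[0,1].\ }\tag{6}$$

By (a), the numerator is nonnegative and vanishes at $t=0$. So the singularity at $\lambda=0$ is removable, and $\hat\Gamma_n^a\ge0$ is a polynomial in $\omega_n$ of degree less than $2^{m+r+1}=2LN$.

Now $\omega_n$ is a real linear combination of exponentials $e^{-ip\cdot x}$ with $x\in\Lambda_n$ and $|x|\le1/N$. Hence $\hat\Gamma_n^a$ is a real linear combination of such exponentials with $|x|<2L$. Thus (6) defines a real positive semi-definite function $\Gamma_n^a$ on $\Lambda_n$ that satisfies (ii).

### Step 2. The sum

Evaluate (6) at mass $N^2a$ and momentum $Nq$, where $q\in B_0\setminus\{0\}$. Since $\omega_n(Nq)=N^2\omega_0(q)$, we get
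$$t=\frac{a+\omega_0(q)}{a+4d}>0,$$
which does not depend on $n$. We have $Q_0=1$, and $Q_m(t)\to0$ by (c). Therefore
$$\sum_{n\ge0}L^{2n}\,\hat\Gamma_n^{L^{2n}a}(L^nq)=\sum_{n\ge0}\frac{Q_{rn}(t)-Q_{r(n+1)}(t)}{a+\omega_0(q)}=\frac1{a+\omega_0(q)}.\tag{7}$$

The terms are nonnegative and their sum is integrable. So we may take inverse Fourier transforms term by term, and the resulting series converges absolutely. Since
$$\int_{B_0}\hat f(Nq)e^{iq\cdot x}\frac{dq}{(2\pi)^d}=N^{-d}f(x/N)$$
for finitely supported $f$ on $\Lambda_n$, this proves (i).

### Step 3. The bound

By continuity we may take $p\in B_n\setminus\{0\}$, so that $\lambda>0$. From (1) and (6),
$$4^mt\ge\frac{\omega_n(p)}{4d}\ge\frac{|p|^2}{12d},\qquad 4^{m+r}t\le L^2\lambda .$$
By (a) and (b),
$$Q_m-Q_{m+r}\le Q_m\,(1-Q_{m+r})\le Q_m\min(1,L^2\lambda).$$
Divide by $\lambda$, and use (c) and (1):
$$\hat\Gamma_n^a(p)\le\frac{2\,Q_m(t)}{L^{-2}+\lambda}\le\frac{6\cdot2^{k^2}}{L^{-2}+a+|p|^2}\Big(1+\frac{|p|^2}{12d}\Big)^{-k}.$$
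This gives (iii).

### Step 4. The limit

Fix $a$ and $p\ne0$, and let $n\to\infty$. Then $\lambda\to a+|p|^2$. Hence $4^mt\to y$ and $4^{m+r}t\to L^2y$, with $y$ as in (2). By (d), $\hat\Gamma_n^a(p)$ converges to the expression (2), which we call $g(p)$.

The function $g$ inherits the bounds (iii). Therefore
$$\Gamma_*^a(x)=\int_{\mathbb R^d}g(p)e^{ip\cdot x}\frac{dp}{(2\pi)^d}$$
is smooth and positive semi-definite. It is real because $g$ is even.

By Fourier inversion, the supremum in (v) is at most
$$\int_{\mathbb R^d}\Big|\mathbf 1_{B_n}(p)\,\hat\Gamma_n^a(p)\prod_{j=1}^sN\big(e^{ip\cdot v_j/N}-1\big)-g(p)\prod_{j=1}^s(ip\cdot v_j)\Big|\,dp.\tag{8}$$
The integrand tends to $0$ for $p\neq0$. By (iii) it is at most $2c_kL^2|p|^s(1+|p|^2)^{-k}$, which is integrable when $2k>s+d$. Dominated convergence proves (v).

The lattices $\Lambda_n$ increase and have dense union. So (v) with $s=0$, together with continuity, shows that $\Gamma_*^a$ vanishes for $|x|\ge2L$. This completes (ii).

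Finally, let $p\in\mathbb R^d$ be arbitrary, with $p=0$ allowed. By (ii) and (v),
$$\hat\Gamma_n^a(p)=N^{-d}\sum_{x\in\Lambda_n}\Gamma_*^a(x)e^{-ip\cdot x}+o(1).$$
This Riemann sum converges to $\hat\Gamma_*^a(p)$, which proves (iv).

### Step 5. Fractional powers

Let $\mu(da)=\kappa\,a^{-\alpha/2}da$ on $(0,\infty)$, with $\kappa>0$ chosen so that $\int(1+a)^{-1}\mu(da)=1$. This is possible because $0<\alpha<2$. By scaling,
$$\int\frac{\mu(da)}{a+u}=u^{-\alpha/2}\qquad(u>0).\tag{9}$$

Define
$$\Gamma_n=\int\Gamma_n^a\,\mu(da).$$
The integrand is continuous in $a$, and by (iii) it is $O((1+a)^{-1})$. So the integral converges absolutely. Positive semi-definiteness and the range $2L$ are preserved, and $\hat\Gamma_n=\int\hat\Gamma_n^a\,\mu(da)$.

Integrating (iii) and using (9) with $u=L^{-2}+|p|^2$ gives the bound in (vi).

Next integrate (7) against $\mu$, and substitute $a\mapsto L^{-2n}a$ in the $n$-th term. All terms are nonnegative, so
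$$\sum_{n\ge0}L^{n\alpha}\,\hat\Gamma_n(L^nq)=\omega_0(q)^{-\alpha/2}\qquad(q\in B_0\setminus\{0\}).$$
Inverting term by term, as in Step 2, gives the series for $C$.

By (iii), (iv) and dominated convergence,
$$\hat\Gamma_n(p)\to\int\hat\Gamma_*^a(p)\,\mu(da)\qquad\text{for every }p.$$
After its first paragraph, Step 4 uses only the common range and the fact that the Fourier transforms are even, nonnegative, uniformly rapidly decaying and pointwise convergent. It therefore applies unchanged to $\Gamma_n$, and gives $\Gamma_*$ and the remaining assertions of (vi). ∎

## 5. Complement: the rate of convergence

The theorem is now proved. This section shows that, for fixed $a$, the construction also achieves the rate $L^{-n}$ found in [B].

**Proposition.** There is $c=c(d,L)$ such that, for all $n\ge0$, $a\ge0$ and $p\in B_n$,
$$|\hat\Gamma_n^a(p)-\hat\Gamma_*^a(p)|\le c\,(n+1)L^{-2n}(1+a+|p|^2).\tag{10}$$
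For fixed $a$ and $s$, the supremum in (v) is $O(L^{-n})$.

*Proof.* The $h$-th factor of $\Phi$ takes values in $[0,1]$, equals $1$ at $0$, and is $h4^{-h}$-Lipschitz. Hence $\Phi$ is $1$-Lipschitz, and
$$|\Phi_m(y)-\Phi(y)|\le(m+1)4^{-m}y\qquad(y\ge0).$$

By continuity we may take $p\ne0$. Use the notation of (6), with $t=\sin^2\theta$ and $0\le\theta\le\pi/2$. Put $u=a+|p|^2$, $y=u/(4d)$ and $y'=N^2\theta^2$. Then $u/3\le\lambda\le u$ and $y'\le\frac{\pi^2}4N^2t\le u$. Each of
$$u-\lambda,\qquad y'-N^2t,\qquad \frac{\lambda}{4d}-N^2t$$
is $O(u^2N^{-2})$. For the first two this follows from $0\le z^2-\sin^2z\le z^4/3$, and the third equals $at/(4d)$. Thus $y'-y=O(u^2N^{-2})$ and $1/\lambda-1/u=O(N^{-2})$.

By (5), the numerator in (6) is
$$\Phi_m(y')-\Phi_{m+r}(L^2y')=\Phi(y)-\Phi(L^2y)+O\big((n+1)(u+u^2)N^{-2}\big).$$
Dividing by $\lambda$ and comparing with (2) gives (10).

In (8), replacing each $N(e^{ip\cdot v_j/N}-1)$ by $ip\cdot v_j$ costs $O(N^{-1})$. Indeed, the two differ by at most $|p|^2/N$, and (iii) applies. It remains to bound
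$$\int|p|^s\,\big|\mathbf 1_{B_n}\hat\Gamma_n^a-\hat\Gamma_*^a\big|\,dp .$$
Let $\delta=1/(2(s+d+2))$. By (10), the ball $|p|\le N^\delta$ contributes $O((n+1)N^{-3/2})$. By (iii) with $k$ large, its complement contributes $O(N^{-1})$. ∎

## References

[A] J. Arias de Reyna, *An infinitely differentiable function with compact support: definition and properties*, arXiv:1702.05442.

[AKM] S. Adams, R. Kotecký and S. Müller, *Finite range decomposition for families of gradient Gaussian measures*, J. Funct. Anal. 264 (2013); arXiv:1202.1158.

[B] R. Bauerschmidt, *A simple method for finite range decomposition of quadratic forms and Gaussian fields*, Probab. Theory Related Fields 157 (2013), 817–845; arXiv:1206.2212.

[BBS] R. Bauerschmidt, D. C. Brydges and G. Slade, *Introduction to a Renormalisation Group Method*, Lecture Notes in Math. 2242, Springer, 2019; arXiv:1907.05474.

[BGM] D. C. Brydges, G. Guadagni and P. K. Mitter, *Finite range decomposition of Gaussian processes*, J. Stat. Phys. 115 (2004), 415–449; arXiv:math-ph/0303013.

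[BM] D. C. Brydges and P. K. Mitter, *On the convergence to the continuum of finite range lattice covariances*, J. Stat. Phys. 147 (2012); arXiv:1112.0671.

[BT] D. C. Brydges and A. Talarczyk, *Finite range decompositions of positive-definite functions*, J. Funct. Anal. 236 (2006), 682–711.

[Bu] S. Buchholz, *Finite range decomposition for Gaussian measures with improved regularity*, arXiv:1603.06685.

[JW] B. Jessen and A. Wintner, *Distribution functions and the Riemann zeta function*, Trans. Amer. Math. Soc. 38 (1935), 48–88.

[S] F. Schweiger, *Finite range decompositions of Gaussian fields with applications to level-set percolation*, arXiv:2212.05756.
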